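\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Min}{\mathrm{Min}}

\title{Parallel lines in CAT(0) cube complexes and stable centralisers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $g$ be an element of infinite order in a group acting geometrically on a CAT(0) cube complex. By a theorem of Genevois, $g$ has rank one unless its stable centraliser is not virtually cyclic or its powers have infinitely many distinct fixed sets, all finite, in a certain component of the Roller boundary. We give a short proof, which uses only the definition of rank one and elementary facts about hyperplanes. Each of the two obstructions does exclude rank one. However, contrary to the original statement, they may occur together, and we determine exactly when they do.
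\end{abstract}

\tableofcontents

\section{Introduction}

An isometry of a CAT(0) space has \emph{rank one} if it has an axis and none of its axes bounds a flat half-plane. Caprace and Sageev's rank rigidity theorem \cite{CS} supplies such isometries in many groups acting on CAT(0) cube complexes, and one would like to recognise them.

\begin{question}
If a group $G$ acts geometrically on a CAT(0) cube complex, to what extent do the centralisers of the powers of $g \in G$ decide whether $g$ has rank one?
\end{question}

These centralisers together form the \emph{stable centraliser} $SC_G(g)=\bigcup_{n \geq 1} C_G(g^n)$, which is virtually cyclic when $g$ has rank one. The converse fails for some lattices in products of trees \cite{Rat}. Genevois \cite[Theorem 1.2]{Gen} located the missing obstruction in the Roller boundary $\mathfrak{R}X$. The purpose of this article is to give an elementary proof of his theorem, in the following form.

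\begin{thm}\label{thm:Main}
Suppose that a group $G$ acts geometrically on a CAT(0) cube complex $X$. Let $g \in G$ have infinite order, let $\gamma$ be a combinatorial axis of $g$, and let $Y$ be the cubical component of $\mathfrak{R}X$ containing one of the endpoints of $\gamma$. Consider the assertions:
\begin{itemize}
\item[(i)] $g$ has rank one;
\item[(ii)] $SC_G(g)$ is not virtually cyclic;
\item[(iii)] the sets $\Fix_Y(g^n)$, $n \geq 1$, are all finite, and infinitely many of them are distinct.
\end{itemize}
At least one of them holds, and (i) is incompatible with each of the other two.
\end{thm}

The statement in \cite{Gen} says that \emph{exactly} one assertion holds. The only further claim this makes is that (ii) and (iii) are incompatible. That claim is not addressed by the proof in \cite{Gen}, and it is false.

\begin{prop}\label{prop:Example}
There exist $G$, $X$, $g$ and $Y$ as above for which (ii) and (iii) both hold.
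\end{prop}

The applications in \cite{Gen} are not affected. Moreover, the overlap can be described completely, which restores a trichotomy.

\begin{thm}\label{thm:Overlap}
In the setting of Theorem \ref{thm:Main}, assume that (iii) holds. Then (ii) holds if and only if $\gamma$ is not quasiconvex. Thus, once the condition that $\gamma$ be quasiconvex is added to (iii), exactly one of the three assertions holds.
\end{thm}

The only earlier proof of Theorem \ref{thm:Main} known to us is the original one. It decomposes the union of the combinatorial minimising sets of the powers of $g$ as a product of median algebras, building on \cite{Med} and on projections to components of $\mathfrak{R}X$. It then passes through characterisations of contracting isometries and the construction of combinatorial half-planes, and it quotes results on acylindrically hyperbolic groups. None of this is needed here. We work with the union $P$ of the lines parallel to a CAT(0)-axis of $g$, and make two observations. First, each point of $Y$ produces such a line, so $Y$ is finite if $P$ stays close to the axis. Second, if $Y$ is finite, a count of hyperplanes shows that some power of $g$ moves all the points of $P$ a bounded distance. A pigeonhole argument in $G$ then finishes the proof.

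Several ingredients have been used before. The convex set $D(\eta)$ of Section \ref{section:Fixed} appears in the proof of \cite[Lemma 3.2]{Gen}. Proposition \ref{prop:Fixed}(1) is \cite[Claim 3.5]{Gen}, proved differently, and one implication of Theorem \ref{thm:Overlap} is \cite[Remark 5.3]{Gen}. The nesting of halfspaces and the count of their orbits in Lemma \ref{lem:Count} follow Haettel \cite[Section 2]{Hae}. Lemma \ref{lem:Lines} is close in spirit to the parallel subcomplex of Kar and Sageev \cite{KS}; see also \cite[Proposition 2.5]{GJN}. Lemma \ref{lem:Pigeon}(1) is the classical argument for the cocompactness of centralisers, as in \cite{Rua}.

Section \ref{section:Pre} contains the background. The two observations are proved in Sections \ref{section:Fixed} and \ref{section:Displacement}, and they are combined in Section \ref{section:Main}. Section \ref{section:Overlap}, on which the proof of Theorem \ref{thm:Main} does not depend, establishes Proposition \ref{prop:Example} and Theorem \ref{thm:Overlap}.

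\section{Preliminaries}\label{section:Pre}

Throughout, $G$, $X$, $g$, $\gamma$ and $Y$ are as in Theorem \ref{thm:Main}. In particular, $X$ is locally finite and finite-dimensional. We regard $X$ as a geodesic space with its CAT(0) metric $d$, and $B(x,R)$ denotes a closed ball for this metric.

\subsection{Hyperplanes and the Roller boundary}

The facts in this subsection are standard; see \cite{Sag, Rol, HagGP}. Removing the open cubes that meet a hyperplane leaves two subcomplexes, its \emph{halfspaces}. They are closed and convex for $d$, and a cube lies in a halfspace as soon as all its vertices do. We write $A^*$ for the halfspace opposite to $A$. Two hyperplanes are \emph{transverse} if each halfspace of one meets each halfspace of the other. A family of pairwise transverse hyperplanes has at most $\dim X$ members. A finite family of pairwise intersecting halfspaces has a common vertex (Helly's property).

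An \emph{orientation} chooses one halfspace of each hyperplane, in such a way that any two chosen halfspaces meet. Given orientations $\alpha,\beta$, let $W(\alpha,\beta)$ be the set of hyperplanes that \emph{separate} them, that is, on which their choices differ. The \emph{cubical component} of $\alpha$ consists of all $\beta$ such that $W(\alpha,\beta)$ is finite. A vertex is identified with the orientation choosing the halfspaces that contain it. The vertices form one cubical component, and the remaining orientations form $\mathfrak{R}X$. On vertices, $|W(x,y)|$ is the combinatorial distance. It is at least $d(x,y)$, and it is bounded above in terms of $d(x,y)$. An edge path is a combinatorial geodesic if and only if it crosses no hyperplane twice.

The \emph{median} of three orientations makes the majority choice on each hyperplane. It is an orientation, because two majorities share a member. A sequence of orientations \emph{converges} if its choice on each hyperplane is eventually constant. By a diagonal argument, every sequence has a convergent subsequence. Directly from the definition,
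\begin{equation}\label{eq:Limit}
\text{if } \alpha_k \to \alpha \text{ and } \beta_k \to \beta, \text{ then } |W(\alpha,\beta)| \leq \sup_k |W(\alpha_k,\beta_k)|.
\end{equation}

The axis $\gamma$ is a bi-infinite combinatorial geodesic along which $g$ translates. (Such an axis exists when there are no inversions, as assumed in \cite{Gen}, and this can be arranged by subdividing \cite{HagAxis}.) Fix a vertex $o \in \gamma$. Replacing $g$ by $g^{-1}$ if necessary, we may assume that the endpoint
$$\xi = \lim_{k \to +\infty} g^k o$$
lies in $Y$. Since $g$ fixes $\xi$, it preserves $Y$.

\subsection{Parallel lines and centralisers}

Two geodesic lines of $(X,d)$ are \emph{parallel} if they are at finite Hausdorff distance. We use the following facts from \cite[II.2.5, II.2.13, II.6.2, II.6.8, II.6.10]{BH}.
\begin{itemize}
\item The distance to a closed convex set is a convex function. Two parallel lines bound a flat strip.
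\item An element $h \in G$ of infinite order has a CAT(0)-axis in every non-empty closed convex $\langle h \rangle$-invariant set. Its CAT(0)-axes are pairwise parallel, and it translates them all by the same amount. We denote their union by $\Min(h)$.
\end{itemize}
Fix a CAT(0)-axis $\ell$ of $g$, and let $P$ be the union of all the lines parallel to $\ell$. Then $\Min(g^n) \subset P$ for every $n \geq 1$.

\begin{definition}
A subset of $X$ is \emph{narrow} if it lies in a bounded neighbourhood of $\ell$. One may equally use $\gamma$, or any orbit $\langle g^n \rangle o$ with $n \geq 1$, in place of $\ell$.
\end{definition}

\begin{lemma}\label{lem:RankOne}
The element $g$ has rank one if and only if $P$ is narrow.
\end{lemma}

\begin{proof}
A flat half-plane bounded by a CAT(0)-axis of $g$ is contained in $P$ and is not narrow. Conversely, if $P$ is not narrow, then $\ell$ bounds flat strips of arbitrarily large width. As $X$ is proper, the Arzel\`a--Ascoli theorem gives a flat half-plane bounded by $\ell$.
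\end{proof}

\begin{lemma}\label{lem:Pigeon}
Let $n \geq 1$.
\begin{itemize}
\item[(1)] If $C_G(g^n)$ is virtually cyclic, then every subset of $X$ on which $x \mapsto d(x,g^nx)$ is bounded is narrow.
\item[(2)] A subgroup $K \leq G$ that contains $g^n$ and has a narrow orbit is virtually cyclic.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Choose $r$ such that $G \cdot B(o,r)=X$. If $d(x,g^nx) \leq R$ and $d(x,ho) \leq r$, then $h^{-1}g^nh$ moves $o$ by at most $R+2r$. By properness, there are only finitely many such conjugates. So $h$ lies in one of finitely many right cosets of $C_G(g^n)$, and hence in one of finitely many cosets $\langle g^n \rangle h_i$. Thus $x$ is within distance $r$ of one of the finitely many narrow sets $\langle g^n \rangle h_i o$.

(2) The orbit $Ko$ is narrow, so each right coset of $\langle g^n \rangle$ in $K$ has a representative moving $o$ a uniformly bounded distance. By properness, there are finitely many cosets.
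\end{proof}

\section{Fixed points at infinity}\label{section:Fixed}

This section uses lines parallel to $\ell$ to control the size of $Y$.

\begin{prop}\label{prop:Fixed}
The following hold.
\begin{itemize}
\item[(1)] Each point of $Y$ is fixed by a positive power of $g$.
\item[(2)] If $\Min(g^n)$ is narrow, then $\Fix_Y(g^n)$ is finite.
\item[(3)] If $P$ is narrow, then $Y$ is finite.
\end{itemize}
\end{prop}

\begin{proof}
Let $Y_R$ be the set of $\eta \in Y$ such that every hyperplane of $W(\xi,\eta)$ meets $B(o,R)$. It is finite, because finitely many hyperplanes meet this ball and $W(\xi,\eta)$ determines $\eta$. For $\eta \in Y$, let $D(\eta)$ be the intersection of the finitely many halfspaces chosen by $\eta$ but not by $\xi$, with $D(\xi)=X$. By Helly's property, $D(\eta)$ contains a vertex $z$.

For $k \geq 0$, let $z_k$ be the median of $g^ko$, $z$ and $\eta$. A hyperplane separating $g^ko$ from $z_k$ separates $g^ko$ from both $z$ and $\eta$. Since $\gamma$ is a geodesic, it cannot separate $g^ko$ from both $o$ and $\xi$. Therefore
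$$W(g^ko,z_k) \subset W(o,z) \cup W(\xi,\eta),$$
and $z_k$ is a vertex of $B(g^ko,R)$ for some $R$ independent of $k$. On the hyperplanes of $W(\xi,\eta)$, the vertex $z_k$ agrees with $\eta$, whereas $g^ko$ agrees with $\xi$ once $k$ is large. All these hyperplanes then meet $B(g^ko,R)$. In other words, $g^{-k}\eta$ lies in the finite set $Y_R$ for all large $k$. This proves (1).

Now suppose that $g^n\eta=\eta$. Then $D(\eta)$ is $\langle g^n \rangle$-invariant, so it contains a CAT(0)-axis $L$ of $g^n$. For large $k$, every hyperplane of $W(\xi,\eta)$ separates $g^{nk}o$ from $L$. Both $W(\xi,\eta)$ and $L$ are $\langle g^n \rangle$-invariant, so every such hyperplane also separates $o$ from $L$. Hence $\eta \in Y_{d(o,L)}$. If $L$ lies in the $R$-neighbourhood of $\ell$, then $d(o,L) \leq R+d(o,\ell)$, as the two lines bound a flat strip. We have shown that
$$\text{if $\Min(g^n)$ lies in the $R$-neighbourhood of $\ell$, then } \Fix_Y(g^n) \subset Y_{R+d(o,\ell)}.$$
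This proves (2). If $P$ is narrow, the same $R$ works for every $n$, and (3) follows from (1).
\end{proof}

\section{Displacement of parallel lines}\label{section:Displacement}

We now go in the opposite direction, from $Y$ to $P$. Set $m=(\dim X)!$.

\begin{prop}\label{prop:Displacement}
If $Y$ is finite, then $p \mapsto d(p,g^mp)$ is bounded on $P$.
\end{prop}

For a vertex $x$, let $S(x)$ be the set of hyperplanes that separate $x$ from the whole of $\gamma$. The first lemma bounds the displacement of $x$ in terms of $S(x)$. The second relates $S(x)$ to $Y$.

\begin{lemma}\label{lem:Count}
If a hyperplane crosses $\gamma$ and $A$ is its halfspace chosen by $\xi$, then $g^mA \subsetneq A$. Consequently, every vertex $x$ satisfies
$$|W(x,g^mx)| \leq |W(o,g^mo)| + 2|S(x)|.$$
\end{lemma}

\begin{proof}
Call the hyperplane $J$. The hyperplanes $J, gJ, \ldots, g^{\dim X}J$ are not pairwise transverse, so $J$ and $g^jJ$ are not transverse for some $1 \leq j \leq \dim X$. The axis $\gamma$ visits in turn $A^* \cap g^jA^*$, $A \cap g^jA^*$ and $A \cap g^jA$. So the fourth intersection $A^* \cap g^jA$ is empty, and $g^jA \subsetneq A$. As $j$ divides $m$, we get $g^mA \subsetneq A$.

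The halfspaces $g^{mk}A$, $k \in \mathbb{Z}$, thus form a decreasing chain. The hyperplane $g^{mk}J$ separates $x$ from $g^mx$ precisely when $x$ belongs to $g^{m(k-1)}A$ but not to $g^{mk}A$, and this happens for at most one $k$. Moreover, every $\langle g^m \rangle$-orbit of hyperplanes crossing $\gamma$ meets $W(o,g^mo)$. So at most $|W(o,g^mo)|$ members of $W(x,g^mx)$ cross $\gamma$. Each of the others belongs to $S(x)$ or to $S(g^mx)=g^mS(x)$.
\end{proof}

\begin{lemma}\label{lem:Lines}
Let $p \in P$, and let $x$ be a vertex of the smallest cube containing $p$. Every hyperplane $J \in S(x)$ separates $\xi$ from some point of $Y$.
\end{lemma}

\begin{proof}
Let $A$ be the halfspace of $J$ containing $\gamma$. It is a subcomplex not containing $x$, so $p \notin A$. Let $L$ be a line through $p$ parallel to $\ell$. The function $d(\cdot,A)$ is convex and bounded on $L$, hence constant. Thus $L$ is disjoint from $A$, and every cube meeting $L$ has a vertex in $A^*$.

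The points $g^ko$ stay at bounded distance from $L$, so there are vertices $x_k \in A^*$ with $|W(g^ko,x_k)|$ bounded. A subsequence of $(x_k)_{k \geq 0}$ converges to an orientation $\eta$, and $\eta \in Y$ by \eqref{eq:Limit}. Finally, $\eta$ chooses $A^*$ and $\xi$ chooses $A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Displacement}]
The set $\bigcup_{\eta \in Y} W(\xi,\eta)$ is finite, say of cardinality $N$. For $p$ and $x$ as in Lemma \ref{lem:Lines}, we have $|S(x)| \leq N$. By Lemma \ref{lem:Count},
\[ d(p,g^mp) \leq d(x,g^mx)+2d(p,x) \leq |W(o,g^mo)|+2N+2\sqrt{\dim X}. \qedhere \]
\end{proof}

\section{Rank one and stable centralisers}\label{section:Main}

Theorem \ref{thm:Main} amounts to saying that (i) holds if and only if both (ii) and (iii) fail.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Suppose that $g$ has rank one, so that $P$ is narrow by Lemma \ref{lem:RankOne}. If $h$ commutes with $g^n$, then $h\ell$ is a CAT(0)-axis of $g^n$, and so $h\ell \subset P$. Hence $SC_G(g)$ has a narrow orbit, and (ii) fails by Lemma \ref{lem:Pigeon}(2). By Proposition \ref{prop:Fixed}(3), $Y$ is finite, so (iii) fails too.

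Conversely, suppose that (ii) and (iii) both fail. Every $C_G(g^n)$ is then virtually cyclic, so every $\Min(g^n)$ is narrow by Lemma \ref{lem:Pigeon}(1). By Proposition \ref{prop:Fixed}(2), the sets $\Fix_Y(g^n)$ are all finite. Since (iii) fails, only finitely many of them are distinct. They cover $Y$ by Proposition \ref{prop:Fixed}(1), so $Y$ is finite. Proposition \ref{prop:Displacement} now shows that $g^m$ has bounded displacement on $P$. So $P$ is narrow by Lemma \ref{lem:Pigeon}(1), and $g$ has rank one by Lemma \ref{lem:RankOne}.
\end{proof}

\section{When the two obstructions coexist}\label{section:Overlap}

\subsection{An example}

Any instance of (iii) becomes an instance of both (ii) and (iii) after taking a product with a line. We start from the instance mentioned in the introduction of \cite{Gen}.

\begin{proof}[Proof of Proposition \ref{prop:Example}]
By \cite[Proposition 14 and Corollary 21(3)]{Rat}, there is a torsion-free group $\Gamma$ acting geometrically on the product $X_0$ of the regular trees of degrees $6$ and $18$, with two properties: commutation is a transitive relation on $\Gamma \setminus \{1\}$, and some $b \neq 1$ has centraliser $\langle b \rangle$. Together these give $SC_\Gamma(b)=\langle b \rangle$. Every geodesic line of $X_0$ lies in a flat plane, so $b$ does not have rank one.

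Subdivide $X_0$, so that there are no inversions and $b$ has a combinatorial axis $\gamma_0$. Let $\xi_0$ be the forward endpoint of $\gamma_0$, and let $Y_0$ be its cubical component. By Theorem \ref{thm:Main}, the element $b$ satisfies (iii) in $Y_0$.

Let $G=\Gamma \times \mathbb{Z}$ act on $X=X_0 \times \mathbb{R}$, and set $g=(b,1)$. Its centraliser contains $\langle b \rangle \times \mathbb{Z}$, so (ii) holds. Pick a vertex $v \in \gamma_0$, and consider the path that follows $\gamma_0 \times \{0\}$ from $(v,0)$ to $(bv,0)$ and then takes the edge to $(bv,1)$. Its $\langle g \rangle$-translates form a combinatorial axis of $g$ with endpoint $(\xi_0,+\infty)$. The cubical component of this endpoint is $Y=Y_0 \times \{+\infty\}$, and
$$\Fix_Y(g^n)=\Fix_{Y_0}(b^n) \times \{+\infty\} \quad \text{for all } n \geq 1.$$
So (iii) holds as well.
\end{proof}

\subsection{Quasiconvex axes}

Let $H$ be the set of vertices lying on combinatorial geodesics between vertices of $\gamma$. By definition, $\gamma$ is \emph{quasiconvex} if $H$ is narrow. Note that
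$$x \in H \iff S(x)=\emptyset.$$
Indeed, a geodesic between vertices of $\gamma$ stays in every halfspace containing $\gamma$. Conversely, if $S(x)=\emptyset$, then the finitely many hyperplanes of $W(o,x)$ all separate $g^{-k}o$ from $g^ko$ when $k$ is large. A hyperplane separating $x$ from both of these vertices would belong to $W(o,x)$, so there is none. Thus $x$ lies on a geodesic between them.

\begin{proof}[Proof of Theorem \ref{thm:Overlap}]
By Lemma \ref{lem:Count}, $g^m$ has bounded displacement on $H$. So if (ii) fails, then $H$ is narrow by Lemma \ref{lem:Pigeon}(1).

Conversely, suppose that $H$ is narrow, and fix $n \geq 1$. For $h \in C_G(g^n)$, the point $h\xi=\lim_k g^{nk}ho$ is fixed by $g^n$, and it lies in $Y$ by \eqref{eq:Limit}. As $\Fix_Y(g^n)$ is finite, the stabiliser $K$ of $\xi$ in $C_G(g^n)$ has finite index in $C_G(g^n)$.

We claim that $Ko \subset H$. Otherwise, for some $h \in K$, a halfspace $A$ contains $\gamma$ but not $ho$. Then $h^{-1}A$ is chosen by $h^{-1}\xi=\xi$ and does not contain $o$, so its hyperplane crosses $\gamma$. By Lemma \ref{lem:Count}, $g^{mn}h^{-1}A \subsetneq h^{-1}A$, and therefore $g^{mn}A \subsetneq A$. The infinitely many halfspaces $g^{mnk}A$, $k \geq 0$, all contain $o$ but not $ho$, which is impossible. This proves the claim.

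By Lemma \ref{lem:Pigeon}(2), $K$ is virtually cyclic, and hence so is $C_G(g^n)$. In a group acting geometrically on a CAT(0) space, every ascending chain of virtually abelian subgroups stabilises \cite[Theorem II.7.5]{BH}. Applied to the chain $(C_G(g^{n!}))_{n \geq 1}$, whose union is $SC_G(g)$, this shows that (ii) fails. The last sentence of the theorem now follows from Theorem \ref{thm:Main}.
\end{proof}

\end{document}
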